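# Constant-Competitive Data-Structure Dynamization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamized data structure stores its items in static components. It pays to build each component, and pays at each query for the number of components present. *Min-Sum Dynamization* is the online problem of minimizing the sum of these two costs. Mathieu, Rajaraman, Young and Yousefi gave an algorithm with competitive ratio $\Theta(\log^* m)$ on inputs with $m$ non-empty insertions, and asked whether a constant ratio is possible.

We give a deterministic algorithm with constant ratio. It merges only its newest components, allows arbitrary query rates, and handles their most general build costs, which model updates and deletions in LSM systems. This refutes a conjecture of Mathieu, Staelin, Young and Yousefi that a constant ratio requires other kinds of merges. For the basic problem a second algorithm achieves ratio 17. We also show that the optimal deterministic ratio for an algorithm with $k$ components, against an optimum with $h\le k$ components, is $\Theta(k/(k-h+1))$.

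## 1 Introduction

### 1.1 Background

*Dynamization* lets a static data structure accept insertions. The items are spread over several immutable *components*, each query visits all of them, and components are occasionally merged. Frequent merging makes queries cheap and insertions expensive. Bentley and Saxe [2] studied the worst-case tradeoff, and the same tradeoff governs compaction in log-structured merge (LSM) systems [6]. Wang, Lu and Chen [8] have recently refined the worst-case picture for ordered queries.

Competitive analysis instead compares a merge policy with the best policy for the input at hand. Mathieu, Staelin, Young and Yousefi [5] studied the sum of build and query costs under the name *linear BMC*. They obtained a constant ratio for read-heavy inputs. They conjectured that any algorithm with constant ratio on all inputs must use *interior* merges, which leave out the newest components.

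Mathieu, Rajaraman, Young and Yousefi [4] proved that their algorithm Adaptive-Binary has ratio $\Theta(\log^* m)$. This improved the randomized $O(\log^2 n)$ bound that follows from Buchbinder, Chen and Naor [3], and to our knowledge it is the best previous bound. It is proved for fixed additive weights, and the algorithm does not restrict itself to merging the newest components.

### 1.2 Problem definitions

We use the model of [4], together with the query rates of [5].

**Definitions.** At each time $t=1,\dots,n$ the input reveals a set $I_t$ of new items, a *query rate* $q_t\ge0$, and a *build-cost function* $\mathrm{wt}_t$. This function is non-negative and defined on the subsets of $U_t=I_1\cup\dots\cup I_t$. We take $U_0=\emptyset$ and $\mathrm{wt}_t(\emptyset)=0$, and assume without loss of generality that $I_1\neq\emptyset$.

A *solution* is a sequence $\mathcal C=(\mathcal C_1,\dots,\mathcal C_n)$, where the *cover* $\mathcal C_t$ is a collection of sets (*components*) with union $U_t$. With $\mathcal C_0=\emptyset$, its *build cost* and *query cost* are
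$$B=\sum_t\ \sum_{S\in\mathcal C_t\setminus\mathcal C_{t-1}}\mathrm{wt}_t(S),\qquad Q=\sum_t q_t\,|\mathcal C_t|.$$
*Min-Sum Dynamization* asks to minimize $B+Q$. *$k$-Component Dynamization* asks to minimize $B$ subject to $|\mathcal C_t|\le k$ for all $t$. An *online* algorithm chooses $\mathcal C_t$ before seeing time $t+1$.

In the *basic* variant, $q_t=1$ and $\mathrm{wt}_t(S)=\mathrm{wt}(S)$ is a sum of fixed item weights. In the *general* variant the rates are arbitrary, and the costs need only satisfy the following, for $i\le t$.

- **(R1)** $\mathrm{wt}_t(S\cup S')\le \mathrm{wt}_t(S)+\mathrm{wt}_t(S')$.
- **(R2)** $\mathrm{wt}_t(S\setminus U_i)\le\mathrm{wt}_t(S)$ whenever $S\ne U_t$.
- **(R3)** $\mathrm{wt}_t(S)\le\mathrm{wt}_i(S)$ whenever $S\subseteq U_i$.

The decreasing-weights and LSM variants of [4] are special cases.

An algorithm is *newest-first* if at each time it builds at most one component, by merging $I_t$ with some number of its newest components.

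*Remark.* The definition in [4] also forbids building when $I_t=\emptyset$. We allow it, just as if a weightless item had been inserted. The two definitions agree when no insertion is empty, as in linear BMC.

### 1.3 Statement of results

Throughout, $B$ and $Q$ are the algorithm's costs, and $B^*$ and $Q^*$ are those of an arbitrary solution $\mathcal C^*$ for the same input.

#### Min-Sum Dynamization

**Theorem 1** (Section 2). *For general Min-Sum Dynamization, the deterministic newest-first online algorithm Balanced-Layers (Figure 1) is 76-competitive. More precisely,*
$$Q\le 2Q^*+B^*\qquad\text{and}\qquad B\le 72Q^*+75B^*.$$

Three questions about Min-Sum Dynamization are posed in [4]: whether a constant ratio is possible, whether a newest-first algorithm can achieve $O(\log^* m)$, and what the best ratios are for the LSM and general variants. Theorem 1 answers the first two affirmatively (the second in the sense of the remark above) and the third up to a constant factor.

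Linear BMC is the case of fixed weights, arbitrary rates and one item per insertion. So Theorem 1 also disproves the conjecture of [5].

For the basic variant, allowing other merges gives a smaller constant.

**Theorem 2** (Section 3). *For basic Min-Sum Dynamization, the deterministic online algorithm Doubling-Merge (Figure 2) is 17-competitive.*

#### $k$-Component Dynamization

Let $\mathrm{OPT}_h$ be the least build cost achievable with at most $h$ components. The optimal deterministic ratio against $\mathrm{OPT}_k$ is $k$ [4, 5]. It is asked in [4] whether ratio $O(k/(k-h+1))$ is possible against $\mathrm{OPT}_h$, as it is for paging [7]. We determine the ratio up to a constant factor for all $1\le h\le k$.

**Theorem 3** (Section 4.1). *Even with fixed weights, no deterministic online algorithm with $k$ components has ratio less than $\frac{k}{8(k-h+1)}$ against $\mathrm{OPT}_h$.*

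**Theorem 4** (Section 4.2). *For general $k$-Component Dynamization, there is a deterministic newest-first online algorithm whose cost is at most $\frac{75(k+1)}{k-h+1}\,\mathrm{OPT}_h$ for every $h\le k$.*

## 2 Min-Sum Dynamization (Theorem 1)

Define the *clock* by $\tau_t=q_1+\dots+q_t$, with $\tau_0=0$.

The algorithm keeps its components on a stack, with the oldest at the bottom. The stack is divided into consecutive groups $\Lambda_1,\dots,\Lambda_p$, called *layers* and numbered from the bottom. Layer $\Lambda_i$ has a *deadline* $T_i$, a clock value fixed when the layer is created.

The *weight* $w(S)$ of a component is the price paid to build it. The weight of a layer is the sum of the weights of its components. Each component is permanently labelled *primary* or *secondary*. A layer is *balanced* if the total weight of its secondary components is at most that of its primary components.

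> **algorithm Balanced-Layers.** At each time $t$:
>
> 1. Let $P_i$ be the union of $I_t$ and all components above $\Lambda_i$, so $P_0=U_t$ and $P_p=I_t$. Let $e$ be the number of layers with deadline greater than $\tau_t$. The layers $\Lambda_{e+1},\dots,\Lambda_p$ have *expired*.
> 2. (*Repair step.*) If some unbalanced $\Lambda_i$ with $i\le e$ has $\tau_t+\mathrm{wt}_t(P_i)\ge T_i$, choose the least such $i$.
> 3. (*Expiry step.*) Otherwise, if $e<p$, let $X_t$ be the total weight of the expired layers. Choose the least $i\in\{0,\dots,e\}$ such that $\Lambda_{i+1},\dots,\Lambda_e$ are all balanced and have total weight at most $X_t$.
> 4. (*Push step.*) Otherwise, if $I_t\ne\emptyset$, choose $i=p$. If none of Lines 2–4 applies, do nothing at time $t$.
> 5. If $\mathrm{wt}_t(U_t)<\mathrm{wt}_t(P_i)$, reset $i$ to $0$.
> 6. Destroy the layers above $\Lambda_i$ (all layers if $i=0$), and build the component $S=P_i$.
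> 7. If $i\ge1$ and $\tau_t+w(S)\ge T_i$, add $S$ to $\Lambda_i$. Otherwise $S$ starts a new top layer, with deadline $\tau_t+w(S)$.
> 8. Label $S$ secondary if this is an expiry step and $S$ joined an existing layer. Otherwise label it primary.

*Figure 1. A constant-competitive newest-first algorithm (Theorem 1). Line 5 is needed only because of the exception in (R2).*

Here is the idea. As in the Greedy-Dual algorithm of [4], a component is merged by the time its accumulated query cost reaches its weight. This controls the query cost. The danger is that a heavy component lands on a layer that is about to expire, and so is rebuilt long before its own query cost justifies it.

Two measures limit this. First, an expiry step absorbs extra layers, so that the resulting component is not much heavier than the layers it absorbs and the layer it lands on. Second, once secondary components outweigh the rest of a layer, that layer accepts no more of them. Repair steps then cut later insertions into pieces just heavy enough to join the layer, until its balance is restored.

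We prove the theorem in two parts:

*(i)* $Q\le 2Q^*+B^*$ (Section 2.1).

*(ii)* $B\le72Q^*+75B^*$ (Section 2.2).

Each build counts as a distinct component, even if it reproduces an earlier set. This can only overestimate $B$. Likewise, a component of $\mathcal C^*$ means a set together with a maximal run of times at which it belongs to the cover. Its *cost* is the price paid at the start of that run.

For a component $S$ of the algorithm, let $b(S)$ be the time it is built, and let $T(S)$ be the deadline of its layer. By inspection, deadlines strictly decrease up the stack, and at the end of time $t$ all of them are at least $\tau_t$. By Line 7,
$$0\le T(S)-\tau_{b(S)}\le w(S).\tag{1}$$

Let $a(S)$ be the earliest insertion time of an item of $S$, and call $[a(S),b(S)]$ the *span* of $S$. Because the algorithm is newest-first, $S=U_{b(S)}\setminus U_{a(S)-1}$. The components of one cover have disjoint spans, and the span of a component contains the spans of those merged into it.

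### 2.1 Part (i): the query cost

**Lemma 2.1.** *If $S_1,\dots,S_r\subseteq U_b$ cover $S=U_b\setminus U_{a-1}$, then $\min\{\mathrm{wt}_b(S),\mathrm{wt}_b(U_b)\}\le\sum_j\mathrm{wt}_b(S_j)$.*

*Proof.* This is clear if some $S_j$ equals $U_b$. Otherwise write $S=\bigcup_j(S_j\setminus U_{a-1})$ and apply (R1) and (R2). ∎

Define $\iota_t=\min\{\mathrm{wt}_t(I_t),\mathrm{wt}_t(U_t)\}$. The components that $\mathcal C^*$ builds at time $t$ cover $I_t$, and each of its covers is non-empty. Hence
$$\sum_t\iota_t\le B^*\qquad\text{and}\qquad\tau_n\le Q^*.\tag{2}$$

The next lemma is our main lower bound on the cost of $\mathcal C^*$. It adapts the forward and backward charges used to analyze Greedy-Dual in [4]. Let
$$R^*=\sum_t q_t\,|\mathcal C^*_{t-1}\cap\mathcal C^*_t|\le Q^*.$$

**Lemma 2.2.** *Let $\mathcal F$ be a set of the algorithm's components. Give each $S\in\mathcal F$ a value $\theta(S)$ with $\tau_{b(S)}\le\theta(S)\le\min\{T(S),\tau_n\}$. Call $S$ open at time $u$ if $b(S)\le u$ and $\tau_u<\theta(S)$. Suppose that, for every $u$, no point lies in the spans of more than $\mu$ components open at time $u$. Then*
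$$\sum_{S\in\mathcal F}\big(\theta(S)-\tau_{b(S)}\big)\le\mu\,(R^*+B^*).$$

*Proof.* If $S$ is open at time $u$, then $u<n$. Call $S$ *anchored* if, for every time $u$ at which $S$ is open, $\mathcal C^*_{u+1}$ contains a component built during the span of $S$.

For an anchored $S$, bound $\theta(S)-\tau_{b(S)}$ by the sum of $q_{u+1}$ over the times $u$ at which $S$ is open. Charge each term to such a component of $\mathcal C^*_{u+1}$. That component was built by time $b(S)\le u$, so it also belongs to $\mathcal C^*_u$. Its build time lies in the spans of at most $\mu$ components open at time $u$. So the anchored components contribute at most $\mu R^*$.

Now let $S$ be unanchored, and let $u$ be a time at which the condition fails. Let $N(S)$ consist of the components of $\mathcal C^*_{b(S)}$ that meet $S$. By Line 5, $w(S)$ is at most $\mathrm{wt}_{b(S)}(U_{b(S)})$. So (1), Lemma 2.1 and (R3) give
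$$\theta(S)-\tau_{b(S)}\le w(S)\le\sum_{S^*\in N(S)}\mathrm{cost}(S^*).$$

Let $S^*\in N(S)$ be present from time $t_1$ through time $t_2$. It contains an item of $S$, so $t_1$ lies in the span of $S$. By the choice of $u$ we have $b(S)\le t_2\le u$, so $S$ is open at time $t_2$. Thus each $S^*$ belongs to $N(S)$ for at most $\mu$ unanchored components $S$, and these contribute at most $\mu B^*$. ∎

Apply the lemma to all components, with $\theta(S)=\tau_v$, where $v$ is the last time at which $S$ is in the cover. Components open at time $u$ belong to $\mathcal C_u$, so $\mu=1$. The query cost of $S$ is $q_{b(S)}+\theta(S)-\tau_{b(S)}$, and at most one component is built at each time. Therefore
$$Q\le\tau_n+R^*+B^*\le2Q^*+B^*,$$
which proves Part (i).

### 2.2 Part (ii): the build cost

In an expiry step, say that the expired layers are *collected*. Say that the layers $\Lambda_{i+1},\dots,\Lambda_e$ selected in Line 3 are *absorbed*, and let $Y_t\le X_t$ be their total weight.

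**Lemma 2.3.** *The component built at time $t$ has weight at most*

- *$\iota_t$, in a push step;*
- *$X_t+Y_t+\iota_t$, in an expiry step;*
- *$T-\tau_{t-1}+\iota_t$, in a repair step that chooses a layer with deadline $T$.*

*Consequently, every primary component $S$ satisfies*
$$w(S)\le\big(T(S)-\tau_{b(S)}\big)+q_{b(S)}+\iota_{b(S)}.\tag{3}$$

*Proof.* Let $P$ be the set $P_i$ chosen before Line 5. By (R1), the new component has weight
$$\min\{\mathrm{wt}_t(P),\mathrm{wt}_t(U_t)\}\le\mathrm{wt}_t(P\setminus I_t)+\iota_t.$$
In a push step $P\setminus I_t$ is empty. In an expiry step it is a union of components of total weight $X_t+Y_t$, and (R1) and (R3) apply.

In a repair step, $P\setminus I_t$ is the set of items that lay above the chosen layer $\Lambda$ at the end of time $t-1$. The bound is clear if this set is empty. Otherwise, at time $t-1$, the layer $\Lambda$ survived without receiving a component. It was therefore unexpired and already unbalanced then.

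Moreover, $\Lambda$ failed the test in Line 2 at time $t-1$. Had it passed, Line 2 would have chosen it or a lower layer, and $\Lambda$ would have received the new component or been destroyed. So $\mathrm{wt}_{t-1}(P\setminus I_t)<T-\tau_{t-1}$, and (R3) gives the bound.

For (3), a component that starts a layer has $w(S)=T(S)-\tau_{b(S)}$. Any other primary component joins the chosen layer in a push step or a repair step, so the bounds above apply. ∎

**Lemma 2.4** (expiry steps). *Summing over all expiry steps, $\sum_tX_t\le12\,(Q^*+B^*)$.*

*Proof.* The sum is the total weight of the collected layers. We assign to each collected layer $\Lambda$ a set $\mathcal F(\Lambda)$ of primary components that pays for it.

*Choosing the components.* If $\Lambda$ has no secondary component, let $\mathcal F(\Lambda)$ consist of all its components. Their total weight is $w(\Lambda)$.

Otherwise let $H$ be its last secondary component, built at time $s$. Let $\mathcal F(\Lambda)$ consist of the primary components of $\Lambda$ and those of the layers absorbed at time $s$. Let $V$ be the weight of $\Lambda$ just before $H$ joined it.

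At time $s$ the layer $\Lambda$ satisfied the inequality in Line 2, because $H$ joined it. Yet time $s$ was not a repair step, so $\Lambda$ was then balanced. As Line 3 did not absorb $\Lambda$, it follows that $V+Y_s>X_s$. By Lemma 2.3,
$$V+w(H)\le V+X_s+Y_s+\iota_s\le2(V+Y_s)+\iota_s.$$
At least half of the weight $V+Y_s$ is primary, since it belongs to balanced layers. Everything added to $\Lambda$ after $H$ is primary as well. Hence
$$w(\Lambda)\le4\sum_{S\in\mathcal F(\Lambda)}w(S)+\iota_{b(H)}.\tag{4}$$

*Applying Lemma 2.2.* A layer is destroyed only once, so the sets $\mathcal F(\Lambda)$ are disjoint. Let $\mathcal F$ be their union, and put $\theta(S)=T(S)$. This choice is allowed: a collected layer has deadline at most $\tau_n$, and the layers absorbed into $H$ have deadlines smaller than $T(H)$.

Suppose $S\in\mathcal F(\Lambda)$ is open at time $u$. Then $\tau_u$ is less than the deadline of $\Lambda$, so $\Lambda$ has not yet been collected. Thus either $S\in\mathcal C_u$, or $S$ was merged directly into $H$ and $H\in\mathcal C_u$.

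The components of the first kind have disjoint spans. So do those of the second kind: two merged into the same $H$ were in a common cover, and two merged into different members of $\mathcal C_u$ have spans inside disjoint spans. So Lemma 2.2 applies with $\mu=2$.

Now sum (4) over the collected layers and use (3). Each time $t$ builds at most one component, and that component is not both primary and secondary. With (2), we get
$$\sum_tX_t\le4\sum_{S\in\mathcal F}\big(T(S)-\tau_{b(S)}\big)+4\sum_t(q_t+\iota_t)\le8(Q^*+B^*)+4(Q^*+B^*).\qquad∎$$

Let $E$ be the total build cost of the expiry steps.

**Lemma 2.5** (repair steps). *The repair steps cost at most $2E$, plus the sum of $\iota_t$ over those steps.*

*Proof.* Fix a layer $\Lambda$ that is chosen in at least one repair step. Let $T$ be its deadline, let $C$ be the total weight of the secondary components it ever receives, and let $t$ be the last repair step that chooses it.

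Every earlier such step added a primary component to $\Lambda$, since Line 5 would otherwise have destroyed $\Lambda$. The layer is unbalanced at time $t$, so those steps cost at most $C$ in total.

Also, $\Lambda$ contains a secondary component $H$ built before time $t$. By Lemma 2.3 and (1), step $t$ costs at most
$$T-\tau_{t-1}+\iota_t\le T-\tau_{b(H)}+\iota_t\le w(H)+\iota_t\le C+\iota_t.$$
Sum over the layers. All secondary components are built in expiry steps, so the values $C$ total at most $E$. ∎

By Lemma 2.3, an expiry step costs at most $2X_t+\iota_t$ and a push step costs at most $\iota_t$. With Lemmas 2.4 and 2.5 and (2), this gives
$$B\le6\sum_tX_t+3\sum_t\iota_t\le72Q^*+75B^*.$$
This proves Part (ii). Adding the two parts gives $B+Q\le74Q^*+76B^*$, which proves Theorem 1.

## 3 A smaller constant for the basic variant (Theorem 2)

In this section $q_t=1$ and the weights are fixed. A component $S$ built at time $b(S)$ has three attributes:

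- its *rank* $r(S)$, the least integer $r\ge0$ with $\mathrm{wt}(S)\le2^r$;
- its *deadline* $d(S)=b(S)+2^{r(S)}$;
- its *level* $\ell(S)$, which starts at $r(S)$ and may increase.

> **algorithm Doubling-Merge.** At each time $t$:
>
> 1. If $I_t\ne\emptyset$, add $I_t$ as a component.
> 2. Let $D$ be the set of components with deadline $t$. If $D=\emptyset$, do nothing more at time $t$.
> 3. Let $j$ be the least integer such that $\mathrm{wt}(\bigcup D)\le2^j$ and $\ell(S)<j$ for all $S\in D$. Call the components of level less than $j$ *eligible*.
> 4. Sort the eligible components by deadline. Merge the longest prefix of total weight at most $2^j$ into one component $G_t$.
> 5. Raise the level of each eligible component that was left out to $j$.

*Figure 2. A 17-competitive algorithm for the basic variant (Theorem 2).*

Deadlines proportional to weight come from Adaptive-Binary [4]. Spending a budget in deadline order and raising the levels of whatever remains is a device used by Azar and Touitou [1] for network design with deadlines.

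Call $j\ge1$ the *level of the merge*, and call $G_t$ a *merged* component. The merge always includes $D$. If it leaves out an eligible component, then $\mathrm{wt}(G_t)>2^{j-1}$ and so $r(G_t)=j$, because eligible components weigh at most $2^{j-1}$.

**Lemma 3.1.** *Suppose a merged component $S$ survives a later merge whose result $G$ meets $U_{b(S)}$. Then $r(G)>r(S)$.*

*Proof.* We maintain the following invariant: if $S$ and $S'$ are current components, $S$ is merged, and $S'$ meets $U_{b(S)}$, then $\ell(S)\le\ell(S')$. Line 1 preserves it.

A merge of level $j$ replaces each surviving level $\ell$ by $\max\{\ell,j\}$, and gives its result $G$ a level of at most $j$. This preserves the invariant except possibly when $S'=G$ and $S$ is a survivor.

In that case some component merged into $G$ meets $U_{b(S)}$, so $r(S)\le\ell(S)<j$ before the merge. Thus $S$ was eligible and left out. Afterwards $\ell(S)=j=r(G)=\ell(G)$, which gives both the invariant and the lemma. ∎

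Call $S$ *certified* if $d(S)\le n$ and one of the following holds:

- $S$ is merged at time $d(S)$;
- $S$ is merged earlier, into a component of higher rank that is not destroyed before time $d(S)$.

**Lemma 3.2.** *The certified components have total weight at most $2(Q^*+B^*)$.*

*Proof.* For each certified $S$ and each item of $S$, charge the item's weight to a component of $\mathcal C^*_{d(S)-1}$ containing it. Fix a component $S^*$ of $\mathcal C^*$, present from time $t_1$ through time $t_2$.

A charging component with $b(S)\le t_1$ either belongs to $\mathcal C_{t_1}$ or was merged directly into a member of $\mathcal C_{t_1}$. Each item lies in at most two such components, so these charges total at most $2\,\mathrm{wt}(S^*)$.

The other charging components are merged components that meet $U_{t_1}$, and their real intervals $[b(S),d(S))$ lie within $[t_1+1,t_2+1)$. Suppose two of them satisfy $b(S)<b(S')<d(S)$. We claim that $r(S')>r(S)$. If $S$ survives the merge that builds $S'$, this is Lemma 3.1. Otherwise $S$ was merged into a component $G$ of higher rank. Either $G=S'$, or $G$ survives that merge and Lemma 3.1 applies to $G$.

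It follows that the second halves of the intervals are pairwise disjoint. Each interval has length at least $\mathrm{wt}(S)$, so these charges total at most $2(t_2-t_1)$. Sum over $S^*$. ∎

**Lemma 3.3.** $B\le12Q^*+11B^*$.

*Proof.* Line 1 costs at most $B^*$ in total. The merges of level 1 cost at most $2n\le2Q^*$. Consider a merge of level $j\ge2$ at time $t$.

If $\mathrm{wt}(\bigcup D)>2^{j-2}$, the merge costs at most four times the weight of the components in $D$, which are certified.

Otherwise, by the minimality of $j$, some $Y\in D$ has level $j-1>r(Y)$. That level was assigned by a merge of level $j-1$ at a time $s<t$, which left $Y$ out. Call merge $s$ the *donor* of merge $t$.

No merge strictly between $s$ and $t$ has level $j$ or more, since it would have taken $Y$ or raised its level. So $t$ is determined by $s$, and $G_s$, which has rank $j-1$, is not destroyed before time $t$. The components merged into $G_s$ have rank less than $j-1$ and deadline at most $d(Y)=t$, so they are all certified. Merge $t$ costs at most $2^j<4\,\mathrm{wt}(G_s)$.

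Let the components merged in each donor pay for that donor and for the merge it donates to. This costs them at most five times their weight. Every merge of level at least 2 not yet paid for falls in the first case and is not a donor, so let its own set $D$ pay for it. Each certified component pays at most five times its weight, and Lemma 3.2 completes the proof. ∎

**Lemma 3.4.** $Q\le Q^*+6B^*$.

*Proof.* At each time, split the unit query cost of each component among its items in proportion to weight (evenly, if its weight is zero). Each item passes its share to a current component of $\mathcal C^*$ containing it. Fix $S^*$, present from $t_1$ through $t_2$, and let $V=\mathrm{wt}(S^*)$.

A component $S\in\mathcal C_{t_1}$ of positive rank lives for at most $2\,\mathrm{wt}(S)$ steps, so it passes at most $2\,\mathrm{wt}(S\cap S^*)$. These amounts total at most $2V$.

A component of rank 0 lives for one step. A cover contains at most one such component, because if $I_t$ has rank 0 and is left out of the merge, then $G_t$ has positive rank. So rank-0 members of $\mathcal C_{t_1}$ pass at most 1.

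List the components built after time $t_1$ that meet $S^*$, in order of creation. All are merged components. Each one except the last is either merged into the next or survives the merge that builds the next. In the second case call it *shadowed*. Ranks never decrease along the list, and by Lemma 3.1 they strictly increase after each shadowed component. So the shadowed components have distinct ranks, and these are positive because shadowed components live for more than one step.

Call a listed component *light* if it weighs at most $V$. The light shadowed components have lifetimes bounded by distinct powers of two less than $2V$. They pass at most $4V$ in total.

At any time in $(t_1,t_2]$, the remaining listed components pass at most 1. Indeed, the non-light ones pass at most 1 altogether. A light unshadowed component, if one is present, is the newest and heaviest listed component present, so it is the only one that remains to be counted.

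Altogether $S^*$ receives at most $(t_2-t_1+1)+6V$. Sum over $S^*$. ∎

Lemmas 3.3 and 3.4 give $B+Q\le13Q^*+17B^*$, which proves Theorem 2.

## 4 $k$-Component Dynamization (Theorems 3 and 4)

Let $\Delta=k-h+1$.

### 4.1 Lower bound

The adversary is the one used in [4] for $h=k$. Only the comparison solution is new.

*Proof of Theorem 3.* Assume $\Delta\le k/2$, as the bound is otherwise trivial.

*The items.* There are $k+1$ types of items. Type $k+1$ has one item, of weight 1. For $j=k,\dots,1$, let $\varepsilon_j$ be the least weight of type $j+1$. Give type $j$ a supply of $\lceil k/\varepsilon_j\rceil$ items, whose weights are distinct powers of two below $\varepsilon_j$. All weights are then distinct powers of two, so any set weighs at most twice its heaviest item.

Each type is inserted in increasing order of weight. Its *representative* is its most recently inserted item.

*The input.* Start with the item of type $k+1$. After each step, stop if the algorithm's total cost $A$ has reached $k$. Otherwise, let $j+1$ be the highest type whose representative lies in a component built in that step, and insert the next item of type $j$.

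By induction, when $j$ is chosen, the types $j+1,\dots,k+1$ all have representatives, and no two of these share a component. Indeed, $j$ decreases by at most one per step. A component containing two of these representatives contains one of type above $j+1$, so it is not new, and it would have violated the claim one step earlier.

The algorithm has at most $k$ components, so $j\ge1$. Each insertion of type $j$ follows a step costing at least $\varepsilon_j$, so the supply suffices. The supply is finite, so the input ends with $A\ge k$.

*The comparison solution.* For each insertion of type $j$, take the weight of the current representative of type $j+1$, and let $A_j$ be the sum of these weights. The algorithm paid each of them in the preceding step, so $\sum_jA_j\le A$. Let $J$ consist of $\Delta$ odd indices in $\{1,\dots,k\}$ with the smallest values $A_j$. Then $\sum_{j\in J}A_j\le2\Delta A/k$.

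Keep one component per type, except that types $j$ and $j+1$ share a component for each $j\in J$. This uses at most $k+1-\Delta=h$ components. An insertion of type $j\in J$ costs at most twice the weight of the representative of type $j+1$. Any other insertion costs at most twice the weight of the new item, and all items together weigh at most 2. Hence
$$\mathrm{OPT}_h\le4+4\Delta A/k\le8\Delta A/k.\qquad∎$$

### 4.2 Upper bound

*Proof of Theorem 4.* Run Balanced-Layers with artificial query rates, chosen much as Greedy-Dual [4] chooses its credit increments. If $I_t\ne\emptyset$ and $|\mathcal C_{t-1}|=k$, put $q_t=T_p-\tau_{t-1}$, where $T_p$ is the deadline of the top layer. Otherwise put $q_t=0$.

In the first case the top layer expires, so $I_t$ is merged with at least one existing component. Thus the cover never has more than $k$ components. Also, the clock never passes the deadline of a layer that is present when the step begins.

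Let $\mathcal C^*$ be an optimal solution with at most $h$ components. Apply Lemma 2.2 to all of the algorithm's components, with $\theta(S)=\tau_v$, where $v$ is the time at which $S$ is destroyed ($v=n$ if it never is). Components open at time $u$ belong to $\mathcal C_u$, so $\mu=1$. The lemma gives
$$k\,\tau_n=\sum_tq_t\,|\mathcal C_{t-1}|\le R^*+B^*.$$

Whenever $q_t>0$ we have $I_t\neq\emptyset$, so $\mathcal C_t^*$ contains a new component. Hence $R^*\le(h-1)\tau_n$, and therefore $\tau_n\le B^*/\Delta$. Since $Q^*\le h\tau_n$, Theorem 1 yields
$$B\le75(Q^*+B^*)\le75\Big(1+\frac h\Delta\Big)B^*=\frac{75(k+1)}{k-h+1}\,\mathrm{OPT}_h.\qquad∎$$

## 5 Concluding remarks

Min-Sum Dynamization has a constant competitive ratio in every variant considered in [4], and newest-first merges suffice to achieve it. In particular, every instance of the general variant has a newest-first solution within a constant factor of optimal.

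### 5.1 Open problems

- What are the best constants in Theorems 1 and 2? We have no reason to think that 76 and 17 are close to optimal.
- Is the best ratio for newest-first algorithms strictly larger than the best unrestricted ratio?
- Theorems 3 and 4 concern deterministic algorithms on inputs of unbounded length. They leave open the questions in [4] of whether $k$-Component Dynamization admits a randomized ratio $o(k)$, or a ratio $O(\min(k,\log^*m))$.
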